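# Proof of Frictionless Spin Sound in the Collisional Regime of a Classical-Field Bose Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin dynamics of a uniform miscible Bose mixture is derived from the nonlinear Gross–Pitaevskii equations on a three-dimensional lattice, with thermal initial conditions. In the limit of weak coupling, spin sound is proved to be undamped at every nonzero condensed fraction. The convergence is uniform at long wavelengths, so it covers the collisionless regime, the crossover, and the regime with arbitrarily many collisions per period. No kinetic equation, local equilibrium or ergodicity is assumed. We also prove that the spin current of the thermal cloud precesses in the exchange field of the condensate. This precession removes the thermal current from the low-frequency dynamics and explains the absence of friction.

---

Collisions between atoms of opposite spin do not conserve the spin current. A spin oscillation that survives many collisions is therefore the characteristic signature of spin superfluidity [1,2]. Fava *et al.* [3] observed one in a trapped sodium mixture. Their collisional sample had a condensed fraction of 0.4 and a collision time comparable to the inverse trap frequency, and it was followed for about one and a half periods. This raises the question of whether the oscillation survives when the collisions per period become arbitrarily numerous and the condensate is a small part of the gas.

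Spin sound has since been observed at low temperature [4] and simulated with classical fields in two dimensions [5]. Analytical treatments either assume local equilibrium [2,6] or use Bogoliubov quasiparticles that do not collide [7,8]. Rigorous work at finite temperature includes mean-field dynamics [9], and the equilibrium correlations of an uncondensed lattice field, in four or more dimensions, up to a small multiple of the collision time [10]. The closest result to the mechanism used here is due to Sekino, Tajima and Uchino [8]. In low-temperature Bogoliubov theory they found that the spin current drives transitions between the density and spin branches, whose splitting tends to $g_{\uparrow\downarrow}n$. Exchange precession itself is well known in Fermi liquids [11] and in partially condensed gases [12,13].

In this Letter we derive the undamped oscillation from the equations of motion of the classical-field model, with all its collisions retained. The main result is that, at weak coupling, spin sound lasts for any prescribed number of periods, however long a period is compared with the collision time, and at any temperature below $T_c$. To our knowledge this has not been proved before for a Hamiltonian model of a Bose mixture.

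The classical-field model describes the highly occupied modes of a degenerate gas [14]. The field $\psi_x=(\psi_{\uparrow x},\psi_{\downarrow x})\in\mathbb C^2$ lives on a periodic cubic lattice of even side $L$ and volume $V=L^3$. With $\rho_\alpha=|\psi_\alpha|^2$ and $s=\rho_\uparrow-\rho_\downarrow$, the energy is

$$
H=\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+g\sum_x v(\psi_x)-2\lambda\sum_{\alpha,x}\mathrm{Re}\,\psi_{\alpha x},
\tag{1}
$$

$$
v=\tfrac12(\rho_\uparrow^2+\rho_\downarrow^2)+\kappa\rho_\uparrow\rho_\downarrow-\nu(\rho_\uparrow+\rho_\downarrow)-hs .
$$

We set $\hbar$, the hopping energy and the lattice spacing to one, so that the mass is $m=1/2$, and rescale the field so that $k_BT=1$. The ratio $\kappa=g_{\uparrow\downarrow}/g$ is any number with $0<|\kappa|<1$; for sodium it is 0.93. The parameter $h$ produces a population imbalance, and $\lambda>0$ is the usual vanishing source that selects the condensate phases. Initial fields have the Gibbs weight $e^{-H}$ and evolve by $i\dot\psi=\partial H/\partial\bar\psi$. We write $\|F\|^2=\langle|F|^2\rangle$.

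Let $\epsilon_p=2\sum_i(1-\cos p_i)$, and let $\int$ denote the average over the Brillouin zone. We define

$$
w=\int\frac1{\epsilon_p}\simeq0.2527,\qquad
w_1=\int\frac{\cos p_1}{\epsilon_p}=w-\frac16,\qquad
\nu=(1+\kappa)q+(2+\kappa)w ,
\tag{2}
$$

where $q>0$ is fixed. At weak coupling the condensed and thermal densities tend to $n_0=2q$ and $n_T=2w$. The condensed fraction $N_0/N=q/(q+w)$ can thus take any value between 0 and 1.

We study a wave number $k>0$, a multiple of $2\pi/L$, along any sequence of parameters such that

$$
g\to0,\qquad k/g\to0,\qquad \lambda/k^2\to0,\qquad \lambda V\to\infty .
\tag{3}
$$

The choice $\lambda=L^{-5/2}$ always meets the last two conditions. The essential point is that $k$ may vanish arbitrarily fast. For orientation, kinetic theory gives a collision time $\tau\sim g^{-2}$, while the sound frequency is $\omega\sim k\sqrt g$. Condition (3) then includes $\omega\tau\to\infty$, $\omega\tau\sim1$ and $\omega\tau\to0$, as well as wavelengths much longer than the mean free path. This estimate of $\tau$ is not used in the proof.

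*Spin dynamics.* Let $f_x=\sqrt{2/V}\cos kx_1$ and $\hat k=2\sin(k/2)$. The modulations of the spin density and of the relative phase are measured by

$$
S=\sum_xf_xs_x,\qquad \Theta=\sum_xf_x\,\mathrm{Im}(\psi_{\uparrow x}-\psi_{\downarrow x}).
$$

For $k=2\pi/L$, $S$ is the analog of the spin-dipole moment in a periodic box. We introduce the sound velocity and two frequencies,

$$
c^2=2g(1-\kappa)q=\frac{(g-g_{\uparrow\downarrow})n_0}{2m},\qquad
\omega=c\hat k,\qquad
\Omega=2g\kappa q=g_{\uparrow\downarrow}n_0,
\tag{4}
$$

and the normalized variables $A=cS/(2\sqrt q)$ and $B=\hat k\Theta$. The spin current $J=\dot S/\hat k$ is split into the counterflow of the condensates and a thermal remainder,

$$
J=2\sqrt q\,B+J_T .
\tag{5}
$$

**Theorem.** *Fix $q>0$, $0<|\kappa|<1$ and $\theta<\infty$, and consider any sequence satisfying* (3).

*(a) Let $\mathcal E=\sup_{\omega|t|\le\theta}\|A(t)-A\cos\omega t-B\sin\omega t\|$. Then*

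$$
\lim_{h_0\to0}\ \limsup\ \frac1{2h_0}\int_{-h_0}^{h_0}\Big(\mathcal E^2+\big|\,\|A\|^2-1\big|\Big)\,dh=0 .
\tag{6}
$$

*(b) If $h\to0$ along the sequence, then $\|B\|\to1$ and*

$$
\sup_{g|t|\le\theta}\big|\langle J_T(t)J_T\rangle-4w_1\cos\Omega t\big|\to0 .
\tag{7}
$$

The proof is given in the Supplemental material.

Suppose that the gas is prepared in equilibrium with a weak spin-dependent potential $-\eta A$, which is removed at $t=0$. To first order in $\eta$ the signal is $\eta\langle A(t)A\rangle$. By part (a), $\langle A(t)A\rangle$ tends to $\cos\omega t$, with no loss of amplitude. The average in Eq. (6) represents an arbitrarily small shot-to-shot fluctuation of the imbalance.

The convergence is uniform, for example over all $L$ and all $0<k\le g^{5/4}$ with $\lambda=L^{-5/2}$. One can therefore choose an accuracy and a number of periods, fix $h_0$ and then $g$ small enough, and let $k\to0$ at this fixed coupling. The oscillation then persists for times that exceed every microscopic time by an arbitrarily large factor.

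Part (b) explains why. The condensates are in a coherent superposition of $\uparrow$ and $\downarrow$. Measured from the chemical potential, the mean field that acts on a thermal atom is therefore the matrix

$$
gq\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}.
\tag{8}
$$

Its off-diagonal exchange term is absent from the Hartree–Fock potentials of Ref. [3]. This term rotates the thermal spins at the frequency $\Omega$, which is of first order in $g$, whereas the collision rate is of second order. Since $\omega\ll|\Omega|$, the thermal spin current averages to zero within a small fraction of a sound period, and only the counterflow of the condensates remains.

As an order of magnitude, the parameters of configuration (B) of Ref. [3] give $\Omega/2\pi\approx8$ kHz at the center of a fully condensed cloud. The spin-dipole frequency measured there is about 3 Hz.

*Spin polarizability.* The static spin polarizability at wave number $k$ is $\|S\|^2$. According to Eq. (6), it is asymptotic to its zero-temperature value $2/(g-g_{\uparrow\downarrow})$ at every condensed fraction. This is consistent with path-integral Monte Carlo results for the quantum gas [15].

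The theorem also determines how the energy-weighted sum rule is shared. Its total weight is $\|J\|^2\to4(q+w_1)$. Spin sound carries the fraction $q/(q+w_1)$, and all the rest lies in a second sharp line at $|\Omega|$. That line has vanishing weight in the static polarizability. The single-peak estimate $\sqrt{m_1/m_{-1}}$, used at finite temperature in Ref. [3], therefore overestimates the frequency in the present model:

$$
\frac1\omega\sqrt{\frac{m_1}{m_{-1}}}=\frac{\|\dot S\|}{\omega\|S\|}\ \longrightarrow\ \sqrt{1+\frac{w_1}{w}\frac{N_T}{N_0}},\qquad \frac{w_1}{w}\simeq0.34 .
\tag{9}
$$

The limit holds outside a vanishing fraction of imbalances, as in Eq. (6). The discrepancy grows without bound as $N_0/N\to0$, although the density signal contains only one frequency.

In conclusion, we have proved that a weakly coupled classical-field mixture supports frictionless spin sound at every temperature below $T_c$, from the collisionless regime to arbitrarily many collisions per period. We have obtained its velocity and spectral weight, and shown that exchange precession is what decouples the thermal cloud. The theorem concerns linear response in a uniform lattice model and gives no rate of convergence in $g$. Extending it to a trap or to the quantum gas would require, among other things, a replacement for the reflection positivity used below.

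## Supplemental material

*Notation and tools*

The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit (3), with $h\to0$ unless stated otherwise. We identify $\alpha=\uparrow,\downarrow$ with $\pm1$ and write $(u,\psi)=\sum_x\bar u_x\cdot\psi_x$. The unit vector along $x_1$ is $e$, the Pauli matrices are $\sigma^j$, and $G(x)=\int e^{ipx}/\epsilon_p$. The nonlinearity is

$$
U_\alpha=\partial v/\partial\bar\psi_\alpha=(\rho_\alpha+\kappa\rho_{-\alpha}-\nu-\alpha h)\psi_\alpha .
$$

Since $H$ is coercive and conserved, the flow exists for all times and preserves the Gibbs measure. It acts on $L^2$ as a unitary group $e^{t\mathcal L}$, and polynomials belong to the domain of $\mathcal L$. Let $P_\Lambda$ be the spectral projection on frequencies in $[-\Lambda,\Lambda]$. For real polynomials $F,F'$ and $W=F+iF'$,

$$
\|F(t)-F\cos\varpi t-F'\sin\varpi t\|\le|t|\,\|P_\Lambda(\mathcal L+i\varpi)W\|+\frac2\Lambda\|\mathcal LW\| .
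\tag{S1}
$$

Indeed, the function on the left is the real part of $(e^{t\mathcal L}-e^{-i\varpi t})W$. Duhamel's formula controls the component $P_\Lambda W$, and $\|(1-P_\Lambda)W\|\le\|\mathcal LW\|/\Lambda$.

A polynomial vector field $Y=(Y_{\alpha x})$ acts on observables as the derivation $\sum(Y\partial_\psi+\bar Y\partial_{\bar\psi})$. Define $\delta Y=YH-\operatorname{div}Y$. Integration by parts gives

$$
\langle F\,\delta Y\rangle=\langle YF\rangle .
\tag{S2}
$$

For real $F$, let $X_F$ be the divergence-free field $-i\partial F/\partial\bar\psi$. Then $\mathcal L=X_H$ and $\delta X_F=X_FH=-\mathcal LF$. Consequently

$$
\langle F'\mathcal LF\rangle=-\langle X_FF'\rangle,\qquad
\|\mathcal LF\|^2=\langle X_F^2H\rangle,\qquad
\mathcal L\,\delta Y=\delta[X_H,Y].
\tag{S3}
$$

The first two identities are those behind the classical Bogoliubov inequality [16]. The third follows from $\langle F\mathcal L\delta Y\rangle=-\langle YX_HF\rangle$ and $\langle X_HYF\rangle=0$.

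We use two published results [17,18]. They hold on an even torus for the nearest-neighbor gradient energy in Eq. (1), with any translation-invariant on-site potential that grows faster than quadratically.

- *Reflection positivity.* Let $R$ reflect the torus in a coordinate plane through sites or midway between sites. If a real $F$ depends only on the fields in one of the two halves, then $\langle F\,RF\rangle\ge0$.
- *Gaussian domination.* If $\sum_xu_x=0$, then $\langle e^{\mathrm{Re}(u,\psi)}\rangle\le e^{(u,(-\Delta)^{-1}u)/4}$. In particular,

$$
\|\mathrm{Re}(u,\psi)\|^2\le\tfrac12\big(u,(-\Delta)^{-1}u\big).
\tag{S4}
$$

*Equilibrium state*

**Lemma 1.** *Let $h\to\bar h$ with $|\bar h|<(1-\kappa)q$. The mean of every fixed polynomial in finitely many fields converges to its mean under*

$$
\psi_{\alpha x}=\sqrt{q_\alpha}+\varphi_{\alpha x},\qquad q_\alpha=q+\frac{\alpha\bar h}{1-\kappa},
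$$

*where $\varphi_\uparrow,\varphi_\downarrow$ are independent centered complex Gaussian fields with $E\varphi_x\bar\varphi_y=G(x-y)$ and $E\varphi_x\varphi_y=0$.*

*Proof.* Put $\Psi=V^{-1}\sum_x\psi_x$ and $\varphi=\psi-\Psi$. Condition (3) implies $gV\to\infty$ and $\lambda/g\to0$.

(i) Gaussian domination bounds every moment of $\varphi_x$ uniformly, because $V^{-1}\sum_{p\ne0}\epsilon_p^{-1}$ is bounded. Since $|\kappa|<1$, Young's inequality gives

$$
\mathrm{Re}\,\bar\Psi\cdot U(\Psi+\varphi_0)\ge c_1|\Psi|^4-c_2(1+|\varphi_0|^4),\qquad c_1>0 .
$$

Apply Eq. (S2) with $F=1$ and $Y_x=|\Psi|^{2n}\Psi$, whose divergence is $(4+2n)|\Psi|^{2n}$. After division by $gV$ this yields

$$
\langle|\Psi|^{2n+4}\rangle\le c_3(n)\,\langle|\Psi|^{2n}(1+|\varphi_0|^4)\rangle .
$$

By Hölder's inequality all moments of $\Psi$ are bounded too. It therefore suffices to identify any subsequential limit $E$ of the finite-dimensional laws of $(\Psi,\varphi)$.

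(ii) Let $F$ be a smooth compactly supported function of $\Psi$ times a local polynomial in $\varphi$. In the limit, the identity $\langle F\,\partial H/\partial\bar\psi_{\alpha x}\rangle=\langle\partial F/\partial\bar\psi_{\alpha x}\rangle$ becomes

$$
E[F(-\Delta\varphi_\alpha)_x]=E[\partial F/\partial\bar\varphi_{\alpha x}].
$$

Convolve it with the finite-range kernel whose symbol is $[1-(1-\epsilon_p/12)^n]/\epsilon_p$. This kernel tends pointwise to $G$ as $n\to\infty$. Applied to $-\Delta\varphi_\alpha$, it reproduces $\varphi_{\alpha x}$ with mean-square error at most $\int(1-\epsilon_p/12)^{2n}/\epsilon_p\to0$, by Eq. (S4). Hence

$$
E[F\varphi_{\alpha x}]=\sum_yG(x-y)\,E[\partial F/\partial\bar\varphi_{\alpha y}].
$$

This is Wick's recursion. Thus $\varphi$ has the stated Gaussian law and is independent of $\Psi$.

(iii) Let $\partial=\sum_x\partial/\partial\psi_{\alpha x}$, and let $u(\Psi)\ge0$ be smooth with compact support. Integration by parts gives

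$$
\langle u\,\bar\partial H\rangle=\langle\bar\partial u\rangle,\qquad
\langle u\,\partial\bar\partial H\rangle+\langle\partial\bar\partial u\rangle=\langle u|\bar\partial H|^2\rangle\ge0 .
$$

Divide by $gV$, take the limit and average over $\varphi$. Almost surely,

$$
\Psi_\alpha M_\alpha=0,\qquad M_\alpha+|\Psi_\alpha|^2\ge0,\qquad
M_\alpha\equiv|\Psi_\alpha|^2+\kappa|\Psi_{-\alpha}|^2-(1+\kappa)q-\alpha\bar h .
$$

So $M_\alpha\ge0$ and $|\Psi_\alpha|^2M_\alpha=0$. These are the conditions for $z_\alpha=|\Psi_\alpha|^2$ to minimize the strictly convex function

$$
\tfrac12(z_\uparrow^2+z_\downarrow^2)+\kappa z_\uparrow z_\downarrow-\sum_\alpha[(1+\kappa)q+\alpha\bar h]z_\alpha
$$

over $z_\alpha\ge0$. Its unique minimum is $z_\alpha=q_\alpha>0$.

(iv) A global rotation of the phase of $\psi_\alpha$ changes only the source term. On each orbit, $\arg\Psi_\alpha$ therefore has density proportional to $\exp(2\lambda V|\Psi_\alpha|\cos\arg\Psi_\alpha)$. It concentrates at zero because $\lambda V\to\infty$. ∎

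We denote the limiting expectation for $\bar h=0$ by $E_0$. From now on $\varphi_\alpha=\psi_\alpha-\sqrt q$.

*Sum rules and static spin polarizability*

Since $-\Delta f=\hat k^2f$ and $\sum f_x^2=1$, Eq. (S4) gives $\|B\|\le1$. The fields $X_S$ and $X_\Theta$ have components $-i\alpha f_x\psi_{\alpha x}$ and $\alpha f_x/2$. Put $r_\alpha=\mathrm{Re}\,\psi_{\alpha0}$. Equation (S3), translation invariance and Lemma 1 give

$$
\langle BJ\rangle=\langle r_\uparrow+r_\downarrow\rangle\to2\sqrt q,
\tag{S5}
$$

$$
\|J\|^2=2\sum_\alpha\mathrm{Re}\langle\bar\psi_{\alpha0}\psi_{\alpha e}\rangle+\frac{2\lambda}{\hat k^2}\langle r_\uparrow+r_\downarrow\rangle\to4(q+w_1),
\tag{S6}
$$

$$
\|\mathcal L\Theta\|^2=\hat k^2+g\Big\langle r_\uparrow^2+r_\downarrow^2-2\kappa r_\uparrow r_\downarrow+\tfrac{1+\kappa}2(\rho_\uparrow+\rho_\downarrow)-\nu\Big\rangle=c^2[1+o(1)].
\tag{S7}
$$

In the last line the mean tends to $2q+w-2\kappa q+(1+\kappa)(q+w)-\nu=2(1-\kappa)q$.

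By antisymmetry of $\mathcal L$ and Eq. (S5), $\langle A\mathcal LB\rangle/\omega=-\langle BJ\rangle/(2\sqrt q)\to-1$. Expanding the squares, we find

$$
\|\omega^{-1}\mathcal LB+A\|^2=\|A\|^2-1+o(1),
\tag{S8}
$$

$$
\|J_T\|^2=4w_1-4q(1-\|B\|^2)+o(1).
\tag{S9}
$$

Equation (S8) yields the Josephson equation once $\|A\|$ is bounded from above. Let $s^{(j)}$ be the sum of $s_x-\langle s_x\rangle$ over the plane $x_1=j$. The reflection $x_1\mapsto j-x_1$ exchanges the planes $0$ and $j$, so $\langle s^{(0)}s^{(j)}\rangle\ge0$. It follows that, for every $h$,

$$
\|S\|^2=\sum_z\mathrm{Cov}(s_0,s_z)\cos kz_1\le\sum_z\mathrm{Cov}(s_0,s_z)=\frac1g\frac{\partial\langle s_0\rangle}{\partial h}.
$$

We have $\|A\|^2=g(1-\kappa)\|S\|^2/2$. For fixed $0<h_0<(1-\kappa)q$, integration over $h$ and Lemma 1 at $\bar h=\pm h_0$ give

$$
\frac1{2h_0}\int_{-h_0}^{h_0}\|A\|^2dh\le\frac{1-\kappa}{4h_0}\big(\langle s_0\rangle_{h_0}-\langle s_0\rangle_{-h_0}\big)\to1 .
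\tag{S10}
$$

This is the only step that needs the average over the imbalance.

*Slow part of local observables*

Lemma 1 controls local means, but we need variances of sums over arbitrarily large volumes. We obtain them by working with observables of the form $\delta Y$, whose correlations have exactly finite range.

Let $y$ be a fixed $\mathbb C^2$-valued polynomial in finitely many $\psi,\bar\psi$, and let $y_x$ be its translate by $x$. For a real profile $u$ and $Y_x=u_xy_x$, Eq. (S2) gives

$$
\|\delta Y\|^2=\langle Y(\delta Y)\rangle=\sum_{x,x'}u_xu_{x'}\Gamma(x-x').
\tag{S11}
$$

Here $\delta Y$ is a sum of local polynomials, and the derivative at $x$ acts only on those that contain $\psi_x$. So $\Gamma$ has a fixed finite range, and each of its values is the mean of a local polynomial. By Lemma 1, $\Gamma\to\Gamma_0$, the same expression with $g=\lambda=0$ averaged with $E_0$. In particular $\|\delta Y\|^2=O(\sum u_x^2)$.

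Let $f'_x=(f_{x+e}-f_x)/\hat k$, and denote by $[y]$ the observable $\delta Y$ with profile $f'$. Since $\sum_xf'_xf'_{x+z}=\cos kz_1$, we have $\|[y]\|^2\to\sum_z\Gamma_0(z)$.

The same sum is the limit of the free-field variance $E_0(\delta Y)^2$ when the profile is the normalized indicator of a growing cube. In the free field, $\delta$ is the Gaussian divergence, with squared Cameron–Martin norm $2(Y,-\Delta Y)$. It maps the $n$th Wiener chaos to the next one, with norm at most $\sqrt{n+1}$ [19]. For $y$ of degree at most three this gives

$$
\lim\|[y]\|^2\le8\sum_{i=1}^3E_0|y_{e_i}-y|^2\le96\,E_0|y-E_0y|^2,
\tag{S12}
$$

where $e_i$ are the lattice unit vectors. The constant does not depend on the range of $y$.

Next we compute the time derivative. The field $X_H$ has components $i\Delta\psi-igU+i\lambda(1,1)$. Let $X_0$ and $X_1$ be the fields $i\Delta\psi$ and $-iU$. The last identity in Eq. (S3) gives

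$$
\mathcal L[y]=[Ky]+g[y^*]+O(k)+O(\lambda)\quad\text{in }L^2,
\tag{S13}
$$

$$
Ky=X_0y-i\sum_{|z|=1}(y_z-y),\qquad y^*=X_1y+iU'(\psi_0)\,y,
$$

where $U'$ is the real-linear derivative of $U$. The $O(k)$ term is the image under $\delta$ of the field $-i\sum_\pm(f'_{x\pm e}-f'_x)y_{x\pm e}$, whose two profiles have $\ell^2$ norm $\hat k$. The $O(\lambda)$ term comes from differentiating $y$ along the constant field. Both are bounded by Eq. (S11). Setting $h=0$ in $y^*$ changes $[y^*]$ by $o(1)$, and we do so below.

**Lemma 2.** *Let $y$ have degree at most three. Let $y^\flat$ be the part of its Wick expansion under $E_0$ that has one factor $\varphi$ and no factor $\bar\varphi$. If $\Lambda\to0$, then $\|P_\Lambda[y-y^\flat]\|\to0$.*

This is a Hamiltonian counterpart of the Boltzmann–Gibbs principle of fluctuation theory [20].

*Proof.* The constant term is negligible by Eq. (S12). By linearity we may take $y$ to be a Wick polynomial with exactly $n\in\{1,2,3\}$ factors, of types $t_j=+1$ for $\varphi$ and $t_j=-1$ for $\bar\varphi$. The case $n=1$, $t_1=+1$ is excluded.

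Expand every factor in plane waves $e^{ip_jx}$. The resulting kernel $\hat y$ is a trigonometric polynomial, and

$$
E_0|y|^2\le n!\int|\hat y|^2\prod_j\epsilon_{p_j}^{-1}<\infty .
$$

The free flow preserves the covariance, so it commutes with Wick ordering. Hence $K$ multiplies $\hat y$ by $i\Phi$, where

$$
\Phi=\epsilon_{p_1+\dots+p_n}-\sum_jt_j\epsilon_{p_j},\qquad|\Phi|\le48 .
$$

In this formula $p_1,\dots,p_n$ are three-dimensional momenta. For $n=1$, $\Phi=2\epsilon_{p_1}$. For $n\ge2$, the first term contains Fourier harmonics that occur in none of the others. The analytic function $\Phi$ is therefore nonzero almost everywhere.

Set $y^{(l)}=(1+K^2/48^2)^ly$. By dominated convergence, $E_0|y^{(l)}|^2\to0$ as $l\to\infty$. For fixed $l$ we have $y-y^{(l)}=Ky'$ for a local polynomial $y'$. Equation (S13) then gives

$$
\|P_\Lambda[Ky']\|\le\Lambda\|[y']\|+o(1)\to0 .
$$

By Eq. (S12), $\limsup\|P_\Lambda[y]\|^2\le96\,E_0|y^{(l)}|^2$. Letting $l\to\infty$ completes the proof. ∎

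*Precession of the thermal spin current*

Let $C$ be a convolution whose symbol $C(p)$ is a real odd trigonometric polynomial. It has finite range, commutes with $\Delta$ and annihilates constants. Define

$$
Z_j=[\sigma^j(C\psi)_0],\qquad j=2,3 .
$$

We first show that these observables precess, and then that $Z_3$ approximates $J_T$.

For $y=\sigma^j(C\psi)_0$ one has $Ky=0$ and

$$
y^*=-i\sigma^j\big(CU(\psi)\big)_0+iU'(\psi_0)\,\sigma^j(C\varphi)_0 .
$$

The part of the Wick expansion of $U$ that is linear in $\varphi$ is $\mathcal M\varphi$, where, by Eq. (2),

$$
\mathcal M=E_0\frac{\partial U}{\partial\psi}=q(1+\kappa\sigma^1).
$$

This is the matrix (8), divided by $g$. Under $E_0$, $(C\varphi)_0$ is independent of $\varphi_0$, because $\int C(p)/\epsilon_p=0$. Therefore

$$
(y^*)^\flat=i(\mathcal M\sigma^j-\sigma^j\mathcal M)(C\varphi)_0 .
$$

The matrix on the right equals $2\kappa q\sigma^2$ for $j=3$ and $-2\kappa q\sigma^3$ for $j=2$.

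Take $\Lambda=\sqrt g$ and $W=Z_3+iZ_2$. Since $k$ and $\lambda$ are $o(g)$, Eq. (S13) and Lemma 2 give

$$
\|P_\Lambda(\mathcal L+i\Omega)W\|=o(g),\qquad\|\mathcal LW\|=O(g).
$$

By Eq. (S1), $Z_3(t)=Z_3\cos\Omega t+Z_2\sin\Omega t+o(1)$ in $L^2$, uniformly for $g|t|\le\theta$. An autocorrelation is even in $t$, so in the same range

$$
\langle Z_3(t)Z_3\rangle=\|Z_3\|^2\cos\Omega t+o(1).
\tag{S14}
$$

We now compare $Z_3$ with $J_T$. In the free field, with constant profile, $\delta Y$ is the quadratic form $2(\varphi,\sigma^3(-\Delta)C\varphi)$ up to a constant. Its variance per site gives

$$
\|Z_3\|^2\to8\int C(p)^2 .
$$

The equation of motion for $S$ reads

$$
J=\sum_xf'_xj_x+\frac{2\lambda}{\hat k}\Theta,\qquad
j_x=2\sum_\alpha\alpha\,\mathrm{Im}\,\bar\psi_{\alpha x}\psi_{\alpha,x+e}.
$$

Apply Eq. (S2) with $Y_x=f'_x\sigma^3(C\psi)_x$. We have $\langle Y\Theta\rangle=0$, because $\langle C\psi\rangle=0$. Hence $\langle Z_3J_T\rangle=\langle Y\sum_xf'_xj_x\rangle$, which is a finite-range expression like (S11). It converges to the $E_0$ mean of the derivative of $j_0$ along $\sigma^3C\psi$:

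$$
\langle Z_3J_T\rangle\to8\int C(p)\frac{\sin p_1}{\epsilon_p}.
$$

An integration by parts in $p_1$ gives $w_1=2\int\sin^2p_1/\epsilon_p^2$; in three dimensions there is no boundary term at $p=0$. Together with Eq. (S9), this yields

$$
\|J_T-Z_3\|^2+4q(1-\|B\|^2)\ \to\ 8\int\Big(C(p)-\frac{\sin p_1}{\epsilon_p}\Big)^2 .
\tag{S15}
$$

Both terms on the left are nonnegative. The function $\sin p_1/\epsilon_p$ is odd and square integrable, so the choice of $C$ makes the right side arbitrarily small. It follows that $\|B\|\to1$ and, by Eq. (S9), that $\|J_T\|^2\to4w_1$. It also follows that $Z_3$ approximates $J_T$ to any accuracy. Since the evolution is unitary, Eq. (S14) then implies Eq. (7). This proves part (b).

By Lévy's continuity theorem, the spectral measure of $J_T$, with frequencies in units of $g$, converges to two point masses at $\pm2\kappa q\ne0$. Consequently

$$
\|P_\Lambda J_T\|\to0\qquad\text{whenever }\Lambda/g\to0 .
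\tag{S16}
$$

*Spin sound*

The continuity equation is exactly $\mathcal LA=\omega B+\omega J_T/(2\sqrt q)$. Apply Eq. (S1) to $W=A+iB$, with $\varpi=\omega$ and $\Lambda=k$. Equations (S6) and (S7) give $\|\mathcal LW\|=O(\omega)$, and $\omega/k\le c\to0$. Hence

$$
\mathcal E\le\theta\left(\frac{\|P_kJ_T\|}{2\sqrt q}+\|\omega^{-1}\mathcal LB+A\|\right)+o(1).
$$

The first term vanishes by Eq. (S16), since $k/g\to0$. Using Eq. (S8) for the second, we obtain

$$
\mathcal E^2+\big|\,\|A\|^2-1\big|\le(2\theta^2+1)\big(\|A\|^2-1\big)+o(1).
\tag{S17}
$$

The remainder tends to zero along every sequence that satisfies (3) and has $h\to0$. Its supremum over $|h|\le h_0$ therefore vanishes when one takes first the limit superior in (3) and then $h_0\to0$. Otherwise a diagonal subsequence with $h\to0$ would violate Eq. (S17). Averaging Eq. (S17) over $h$ and using Eq. (S10) gives Eq. (6), which is part (a).

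Both Eq. (S10) and Eq. (S17) hold along every sequence allowed by (3). They are therefore uniform over all even $L$ and all allowed $0<k\le g^{5/4}$ with $\lambda=L^{-5/2}$, and so is Eq. (6). ∎
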